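\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Con}{\mathsf{C}}
\newcommand{\Alt}{\mathrm{Alt}\,}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Mass Spectrum and Linear Stability of the $S^6$ Compactification\\
in Einstein-Yang-Mills Theory with Higher Derivative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in closed form the complete mass spectrum of ten-dimensional
SO(6) Einstein-Yang-Mills theory with the quartic Tchrakian term,
compactified on $S^6$. All fluctuations of the metric and the gauge field
are included, together with their mixing, for arbitrary values of the
couplings. A de Sitter or Minkowski solution is free of ghosts and tachyons
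if and only if its radion is not tachyonic. In that case every massive field
other than the radion has $m^2L^2>5/2$, where $L$ is the radius of $S^6$.
The Bogomol'nyi condition is therefore not needed for stability. On a frozen
metric the gauge field has a tachyon exactly when $L$ exceeds $2^{1/4}$
times the Bogomol'nyi radius, but mixing with gravity removes it. All
anti-de Sitter solutions obey the Breitenlohner-Freedman bound. Stability
survives the embedding in SU($N$) for every $N\ge4$, whereas the de Sitter
and Minkowski solutions are always unstable in SO($N$) with $N\ge7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theory with extra dimensions has to explain why they stay small. Cremmer
and Scherk proposed to support a compact space with a topologically
non-trivial gauge field \cite{CS}. On spheres of dimension greater than four
this proposal meets a difficulty: every non-flat Yang-Mills connection is a
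saddle point of the energy \cite{BL}. The quartic term introduced by
Tchrakian \cite{T} can cure this. Kihara and Nitta showed that, with this
term, the spin connection of $S^6$ saturates a Bogomol'nyi bound at one
particular radius $L_c$ \cite{KN1}. They used it to construct Minkowski and
anti-de Sitter compactifications of the ten-dimensional theory \cite{KN2}.

Kihara, Nitta, Sasaki, Yoo and Zaballa \cite{KNSYZ} found de Sitter
solutions of the same theory. They showed that one branch of solutions
attracts nearby cosmologies within an ansatz containing two functions of
time, the scale factor and the radius of $S^6$. They left two stability
questions open. The first is whether the gauge field develops tachyons away
from the radius $L_c$. The second is whether any of the solutions, even at
$L_c$, is stable when the metric and the gauge field fluctuate together.

Chingangbam, Kihara and Nitta \cite{CKN} later studied gauge fluctuations at
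and near $L_c$, leaving aside perturbations of gravity. \'O Colg\'ain and
Zaballa \cite{OZ} studied metric fluctuations in a related model on $S^4$,
with the gauge field held fixed. For ordinary Einstein-Yang-Mills theory,
the stability of compactifications on symmetric spaces was investigated by
Randjbar-Daemi, Salam and Strathdee \cite{RSS} and by Schellekens
\cite{Sch}. The Minkowski solution without the quartic term belongs to that
setting, and we claim no priority for this special case. Stability of the
radius does not settle the problem in general. In de Sitter compactifications
supported by a form field, higher harmonics can be tachyonic although the
radius is stable \cite{BDM,HLZ}.

Here we answer both questions by diagonalizing the full quadratic action.
The de Sitter and Minkowski solutions turn out to be free of ghosts and
tachyons on the entire branch selected in \cite{KNSYZ}, whatever the value
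of $L/L_c$. We use the standard harmonic expansion on coset spaces
\cite{SS}, and we diagonalize at the level of the action, as was done for
flux compactifications in \cite{HLZ}.

Section~\ref{sec:model} reviews the model and states the stability
criterion. Section~\ref{sec:fluct} gives the quadratic action, and
Sec.~\ref{sec:spec} derives the masses. The criterion is proved in
Sec.~\ref{sec:stab}. Section~\ref{sec:groups} treats larger gauge groups,
and Sec.~\ref{sec:concl} contains the conclusions. The longer computations
are in the appendices.

\section{Model Setting and Static Solutions}
\label{sec:model}

The action of \cite{KNSYZ} is
\begin{equation}
I=\frac1{16\pi G}\int dv\,\mathcal R+\frac1{16}\int{\rm Tr}
\left\{-F\wedge*F+\alpha^2(F\wedge F)\wedge*(F\wedge F)-V_0\,dv\right\},
\label{action0}
\end{equation}
where $F$ is written with $8\times8$ gamma matrices and
$\omega\wedge*\omega=-|\omega|^2dv$. Let $\bm q$ be the gauge coupling and
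set $\bm qF=\frac12\sum_{A<B}\Omega^{AB}\gamma_{AB}$, so that $\Omega$ is
the curvature in the vector representation. Then
\begin{gather}
\bm q^2F\wedge F=-\frac14p+\frac12\sum_{A<B<C<D}P^{ABCD}\gamma_{ABCD},
\qquad p=\sum_{A<B}\Omega^{AB}\wedge\Omega^{AB},\nonumber\\
P^{ABCD}=\Omega^{AB}\wedge\Omega^{CD}-\Omega^{AC}\wedge\Omega^{BD}
+\Omega^{AD}\wedge\Omega^{BC}.
\end{gather}
We take the radius $L$ of the solution under study as the unit of length.
The action becomes
\begin{equation}
16\pi G\,I=\int dv\,(\mathcal R-2c-W),\qquad
W=\frac a4\left[|\Omega|^2+b\left(|P|^2+\tfrac14|p|^2\right)\right],
\label{action}
\end{equation}
with
\begin{equation}
a=\frac{8\pi G}{\bm q^2L^2},\qquad
b=\frac{\alpha^2}{\bm q^2L^4}=\frac19\left(\frac{L_c}{L}\right)^4,\qquad
c=4\pi GV_0L^2 .
\end{equation}
In all norms, antisymmetric indices are summed in increasing order only.
We use the abbreviations
\begin{equation}
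\zeta_k=\frac a4(1+kb),\qquad S=\zeta_9,\qquad T=\zeta_{18},\qquad
z=5-\frac{4S}{T}=\frac{1+54b}{1+18b}.
\end{equation}
Note that $1\le z<3$, and that $j/k\le\zeta_j/\zeta_k\le1$ for $0\le j<k$.

The background is the product of the unit sphere $S^6$ and a maximally
symmetric space-time with $R_{\mu\nu}=3H^2\bar g_{\mu\nu}$. The gauge field
is the spin connection of the sphere, so $\Ob^{AB}=e^A\wedge e^B$ in an
orthonormal frame $e^A$. The field equations reduce to \cite{KNSYZ}
\begin{equation}
c=20-\frac{5a}8(5+63b),\qquad H^2=\frac53(1-T).
\label{bg}
\end{equation}
Thus the solutions are labelled by $a>0$ and $b\ge0$. They are de Sitter,
Minkowski or anti-de Sitter according as $T<1$, $T=1$ or $T>1$. The
homogeneous fluctuation of the radius, the radion, has squared mass
\begin{equation}
m_0^2=\frac58\left[a(5+126b)-16\right]=\frac52(4+z)T-10 .
\label{radion}
\end{equation}

We call a solution \emph{linearly stable} if its quadratic action is a sum
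of actions for free four-dimensional fields with the following properties.
All kinetic terms have the correct sign, and vectors have $m^2\ge0$. Massive
gravitons have $m^2>\max(0,2H^2)$ \cite{Hig}. Scalars have $m^2\ge0$ if
$H^2\ge0$, and $m^2\ge9H^2/4$ if $H^2<0$ \cite{BF}. Our main result is that
\begin{equation}
\boxed{\ \text{a solution is linearly stable if and only if}\quad
a(5+126b)\ge16 .\ }
\label{main}
\end{equation}
By Eq.~(\ref{radion}), this inequality holds automatically when $H^2\le0$.

\section{Fluctuations of the Metric and Gauge Fields}
\label{sec:fluct}

We write a general metric as
\begin{equation}
ds^2=g_{\mu\nu}dx^\mu dx^\nu
+\hat g_{ij}(dy^i+N^i_\mu dx^\mu)(dy^j+N^j_\nu dx^\nu),
\end{equation}
with $g_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu}$ and $\hat g=\exp(2s)$, where
$s$ is a symmetric tensor on the unit sphere. The fluctuation of the
connection is $\Phi_i^{AB}dy^i+v_\mu^{AB}dx^\mu$. All fields depend on both
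$x$ and $y$. The frame $e^A$ identifies gauge indices with tangent indices,
so every fluctuation is a tensor on $S^6$.

We regard $\Phi$ and $\Omega$ as double forms (Appendix~\ref{app:not}). The
metric of the sphere is the double form $\g$, and $\Ob=\g^2/2$. The tensor
$\Phi$ has three orthogonal parts. The vector part $\Phi_{\rm V}$ has the
form
\begin{equation}
(\g V)_i^{AB}=\delta_i^AV^B-\delta_i^BV^A,\qquad |\g V|^2=5|V|^2 .
\end{equation}
The others are the totally antisymmetric part $\Phi_{\rm A}$ and the
traceless part of mixed symmetry $\Phi_{\rm M}$.

\subsection{Harmonic expansion and gauge fixing}
\label{sec:harm}

Consider the bundle over $S^6={\rm SO}(7)/{\rm SO}(6)$ whose fiber has
highest weight $(n_1,n_2,n_3)$. Its sections contain the SO(7)
representation $(l,l_2,l_3)$ once if
$l\ge n_1\ge l_2\ge n_2\ge l_3\ge|n_3|$, and otherwise not at all. On this
representation the Laplacian is the difference of the Casimir operators
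\cite{SS},
\begin{equation}
-\nabla^2=\lambda+l_2(l_2+3)+l_3(l_3+1)-n_1(n_1+4)-n_2(n_2+2)-n_3^2,
\qquad \lambda:=l(l+5).
\label{cas}
\end{equation}
On differential forms, the Hodge Laplacian is the sum of the first three
terms. The fields decompose as follows.
\begin{center}
\begin{tabular}{l|c|l}
field & fiber & representations\\ \hline
$h_{\mu\nu}$, ${\rm tr}\,s$ & $(0,0,0)$ & $(l,0,0)$; $l\ge0$\\
$N_\mu$, $\Phi_{\rm V}$ & $(1,0,0)$ & $(l,0,0)$, $(l,1,0)$; $l\ge1$\\
traceless $s$ & $(2,0,0)$ & $(l,0,0)$, $(l,1,0)$, $(l,2,0)$; $l\ge2$\\
$v_\mu$ & $(1,1,0)$ & $(l,1,0)$, $(l,1,1)$; $l\ge1$\\
$\Phi_{\rm A}$ & $(1,1,\pm1)$ & $(l,1,1)$, $(l,1,1)'$; $l\ge1$\\
$\Phi_{\rm M}$ & $(2,1,0)$ &
$(l,1,0)$, $(l,1,1)$, $(l,2,0)$, $(l,2,1)$; $l\ge2$
\end{tabular}
\end{center}
The two copies in $\Phi_{\rm A}$ are the exact and the coexact (primed)
three-forms. They are Hodge dual to each other, so they have opposite parity
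under the antipodal map. The action (\ref{action}) contains no epsilon
tensor, and hence the quadratic action is O(7) invariant. Different
representations in the table therefore do not mix.

We fix the gauge in three steps. First, diffeomorphisms $\xi^i$ remove the
$(l,0,0)$ and $(l,1,0)$ components of the traceless part of $s$. Next,
$\xi_\mu$ sets $\nabla_iN^i_\mu=0$. Finally, gauge transformations
$\delta\Phi=\nabla\Lambda$ remove the $(l,1,0)$ and $(l,1,1)$ components of
$\Phi_{\rm M}$, and the whole of $\Phi$ in $(1,1,0)$ and $(1,1,1)$. The
components of $\nabla\Lambda$ needed for this are nonzero, by
Eqs.~(\ref{splitV}) and (\ref{splitw}) below. In each step a
four-dimensional field is shifted algebraically by the gauge parameter, so
no field equation is lost.

\subsection{The quadratic action}

Let $D_\mu=\partial_\mu-\pounds_{N_\mu}$, and let $N^i_{\mu\nu}$ be the
field strength of $N^i_\mu$. Up to a divergence, the scalar curvature is
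\cite{Cho}
\begin{align}
\mathcal R\simeq{}&R(g)+R(\hat g)
-\tfrac14\hat g_{ij}N^i_{\mu\nu}N^{j\mu\nu}
-\tfrac14(\hat g^{ik}\hat g^{jl}-\hat g^{ij}\hat g^{kl})
D_\mu\hat g_{ij}D^\mu\hat g_{kl}\nonumber\\
&-\tfrac14\hat g^{ij}(g^{\mu\rho}g^{\nu\sigma}-g^{\mu\nu}g^{\rho\sigma})
\partial_ig_{\mu\nu}\partial_jg_{\rho\sigma}.
\end{align}
Here $R(g)$ is formed with $D_\mu$ in place of $\partial_\mu$. At second
order, this replacement adds only terms that integrate to zero when
$\nabla_iN^i_\mu=0$.

In the frame $(\partial_\mu-N_\mu^i\partial_i,\ \partial_i)$ the metric is
block diagonal. To first order, the components of $\Omega$ with one and two
space-time indices are
\begin{equation}
E_\mu=\partial_\mu\Phi-\nabla v_\mu+\g N_\mu,\qquad
v_{\mu\nu}=\partial_\mu v_\nu-\partial_\nu v_\mu .
\end{equation}
The internal components are exactly $\Ob+f+\Phi\wedge\Phi$, where
$f_{ij}=\nabla_i\Phi_j-\nabla_j\Phi_i$. A variation $X$ of $\Omega$ gives
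$\delta P=\Ob X$ and $\delta p=2\,\Alt X$. To second order we therefore have
\begin{gather}
W=U(s,\Phi)+K(E_\mu)+\tfrac12K(v_{\mu\nu}),\nonumber\\
K(X):=\frac a4\left[|X|^2+b\left(|\Ob X|^2+|\Alt X|^2\right)\right].
\end{gather}
Here $U$ is $W$ evaluated on the internal components, and space-time indices
in a square are contracted with $\bar g^{\mu\nu}$. By
Appendix~\ref{app:not}, when $X$ is a $k$-form on the sphere,
\begin{equation}
K(X)=\begin{cases}
\zeta_7|X|^2,&k=0,\\
T|X_{\rm V}|^2+\zeta_6|X_{\rm A}|^2+\zeta_3|X_{\rm M}|^2,&k=1,\\
\zeta_1|X|^2+\frac{ab}4\left(2|\Con X|^2+\ip{\Ob}{X}^2+|\Alt X|^2\right),
&k=2,
\end{cases}
\label{K}
\end{equation}
where $\Con$ contracts a form index with a gauge index.

Put $\tau={\rm tr}\,s$ and $h=h^\mu{}_\mu$. Expand the internal potential
by order in the fluctuations,
\begin{equation}
e^\tau\left[2c+U-R(\hat g)\right]=6H^2+\cV_1+\cV_2+\cdots .
\end{equation}
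The quadratic Lagrangian is then the integral over $S^6$ of
\begin{align}
&\cL_{\rm EH}(h)-\tfrac14\left(|\nabla h_{\mu\nu}|^2-|\nabla h|^2\right)
+\tau\,\delta R(h)-\tfrac12h(\cV_1-12H^2\tau)+6H^2\tau^2-\cV_2\nonumber\\
&\quad-\tfrac14|N_{\mu\nu}|^2-|\partial_\mu s-{\rm sym}\nabla N_\mu|^2
+(\partial_\mu\tau)^2-K(E_\mu)-\tfrac12K(v_{\mu\nu}).
\label{L2}
\end{align}
Here $\nabla$ acts along the sphere, $\cL_{\rm EH}$ is the quadratic part of
$\sqrt{g/\bar g}\,(R(g)-6H^2)$, and $\delta R$ is the linearized
four-dimensional scalar curvature.

The part of $\int\cV_2$ which is quadratic in $\Phi$ is computed in
Appendix~\ref{app:pot}. For any radius it is
\begin{equation}
\cU(\Phi)=\int_{S^6}\left[K(f)+S\,Q(\Phi)\right],\qquad
Q(\Phi)=|\Phi_{\rm M}|^2-2|\Phi_{\rm A}|^2-4|\Phi_{\rm V}|^2 .
\label{U}
\end{equation}
To evaluate it we use two formulas from the same appendix, in which
$\|\cdot\|$ is the $L^2$ norm on the sphere:
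\begin{align}
\|f\|^2&=\|\nabla\Phi\|^2-\|\nabla^i\Phi_i\|^2+5\|\Phi\|^2+\int Q(\Phi),
\label{weitz}\\
\cU(\g V)&=4S\|\nabla V\|^2+(5T-4S)\|\nabla^iV_i\|^2-20S\|V\|^2 .
\label{UV}
\end{align}

\section{The Mass Spectrum}
\label{sec:spec}

We now go through the six families of representations. All harmonics are
real and have unit $L^2$ norm.

\subsection{The case $(l,0,0)$}

Let $Y$ be a scalar harmonic. The fields are $h_{\mu\nu}(x)Y$,
$s=\sigma(x)Y\g$ and $\Phi=\varphi(x)\,\g\,dY$. Equation~(\ref{UV}) gives
\begin{equation}
\cU=5\lambda(T\lambda-8S)\varphi^2 .
\label{U000}
\end{equation}
With the other potential terms from Eq.~(\ref{V000}), the Lagrangian
(\ref{L2}) becomes
\begin{align}
\cL={}&\cL_{\rm FP}(h)+6\sigma\,\delta R(h)-5\lambda(T\varphi-\sigma)h
+30(\partial\sigma)^2-5T\lambda(\partial\varphi)^2\nonumber\\
&-(24m_0^2+216H^2-20\lambda)\sigma^2-20\lambda(4S-3T)\sigma\varphi
-5\lambda(T\lambda-8S)\varphi^2 .
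\label{L000}
\end{align}
Here $\cL_{\rm FP}=\cL_{\rm EH}-\frac\lambda4(h_{\mu\nu}h^{\mu\nu}-h^2)$ is
the Fierz-Pauli Lagrangian.

In Appendix~\ref{app:dec} we remove the mixing by a shift of $h_{\mu\nu}$.
For each $l\ge0$ we obtain a graviton with $m^2=\lambda$, together with
scalars whose kinetic terms are positive. For $l=0$ the only scalar is the
radion. For $l=1$ there is one scalar, with
\begin{equation}
m^2=m_0^2+6+2z .
\label{m100}
\end{equation}
For $l\ge2$ there are two scalars, whose squared masses are the roots of
\begin{equation}
\left[\lambda+m_0^2-m^2\right]\left[\lambda-2(5-z)(1-T)-m^2\right]
=\frac32Tz^2\lambda .
\label{m000}
\end{equation}

\subsection{The case $(l,2,0)$}

Let $k$ be a transverse traceless harmonic, so that
$-\nabla^2k=(\lambda-2)k$ and $\nabla_i\nabla_jk_{il}=6k_{jl}$. We set
\begin{equation}
s=\sigma k,\qquad
\Phi_j^{AB}=\varphi\,\frac{\nabla^Ak^B_j-\nabla^Bk^A_j}{\sqrt{\lambda+4}} .
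\end{equation}
Then $\|\Phi\|^2=\varphi^2$ and $\Con f=-\sqrt{\lambda+4}\,\varphi k$. Both
$\nabla^i\Phi_i$ and $\Alt f$ vanish, because differential forms do not
contain $(l,2,0)$. Equations~(\ref{cas}) and (\ref{weitz}) give
$\|f\|^2=(\lambda+1)\varphi^2$, and so $\cU=(\zeta_3\lambda+2S)\varphi^2$.
Using Eq.~(\ref{VTT}) we find
\begin{equation}
\cL=-(\partial\sigma)^2-\zeta_3(\partial\varphi)^2-(\lambda+8S)\sigma^2
-4S\sqrt{\lambda+4}\,\sigma\varphi-(\zeta_3\lambda+2S)\varphi^2 .
\end{equation}
For each $l\ge2$ there are two scalars, with
\begin{equation}
\left[\lambda+8S-m^2\right]\left[\lambda+\frac{2S}{\zeta_3}-m^2\right]
=\frac{4S^2}{\zeta_3}(\lambda+4).
\label{m200}
\end{equation}

\subsection{The cases $(l,1,0)$ and $(l,1,1)$}

In both cases the Lagrangian will take the form
\begin{equation}
\cL=-\frac14\sum_{r\ge1}\kappa_r(u^r_{\mu\nu})^2
-w_0\Big(\partial_\mu\varphi+\sum_{r\ge1}u^r_\mu\Big)^2
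-\sum_{r\ge1}w_r(u^r_\mu)^2-\cU_0\varphi^2 .
\label{St}
\end{equation}
Suppose that all $w_r$ are positive, and let
$w^{-1}=\sum_{r\ge0}w_r^{-1}$. The shift
$u^r_\mu\to u^r_\mu-(w/w_r)\partial_\mu\varphi$ cancels the cross terms and
leaves the kinetic term $-w(\partial\varphi)^2$. The vector mass matrix and
the scalar mass are therefore
\begin{equation}
M^2_{rs}=\frac{2(w_0+w_r\delta_{rs})}{\sqrt{\kappa_r\kappa_s}},\qquad
m^2=\frac{\cU_0}{w}.
\label{Stm}
\end{equation}
For $l=1$ the scalar $\varphi$ has been gauged away, and the first formula
holds without any shift.

Let $V$ be a transverse vector harmonic. Equation~(\ref{cas}) gives
$\|\nabla V\|^2=\lambda-1$ and $\|dV\|^2=\lambda+4$, so
$\|{\rm sym}\nabla V\|^2=(\lambda-6)/2$. The tensor $\nabla dV$ has squared
norm $(\lambda+4)(\lambda-4)$, contraction $-(\lambda+4)V$, and no totally
antisymmetric part. Hence
\begin{equation}
(\nabla dV)_{\rm V}=-\frac{\lambda+4}5\,\g V,\qquad
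\|(\nabla dV)_{\rm M}\|^2=\frac45(\lambda+4)(\lambda-6).
\label{splitV}
\end{equation}
Set $N_\mu=u^1_\mu V$, $v_\mu=5u^2_\mu\,dV/(\lambda+4)$ and
$\Phi=\varphi\,\g V$. We obtain Eq.~(\ref{St}) with
\begin{gather}
\kappa_1=1,\qquad \kappa_2=\frac{50\zeta_7}{\lambda+4},\qquad
\cU_0=4S(\lambda-6),\nonumber\\
w_0=5T,\qquad w_1=\frac{\lambda-6}2,\qquad
w_2=\frac{20\zeta_3(\lambda-6)}{\lambda+4}.
\end{gather}
For each $l\ge1$ there are two vectors, with
\begin{equation}
\left[\lambda-6+10T-m^2\right]
\left[\frac{T(\lambda+4)+4\zeta_3(\lambda-6)}{5\zeta_7}-m^2\right]
=\frac{2T^2}{\zeta_7}(\lambda+4).
\label{v110}
\end{equation}
At $l=1$ the roots are $0$ and $10T+2T/\zeta_7$. The zero root gives the 21
gauge bosons of the isometry group SO(7). For each $l\ge2$ there is also one
scalar, with
\begin{equation}
m^2=S\left[8+\frac{4(\lambda-6)}{5T}+\frac{\lambda+4}{5\zeta_3}\right].
\label{m110}
\end{equation}

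Next let $\omega$ be a coexact two-form harmonic. It has
$\|\nabla\omega\|^2=\lambda-2$ and $\|d\omega\|^2=\lambda+6$. The tensor
$\nabla\omega$ has no vector part, and $(\nabla\omega)_{\rm A}$ has the
components of $d\omega/3$. Hence
\begin{equation}
\|(\nabla\omega)_{\rm A}\|^2=\frac{\lambda+6}3,\qquad
\|(\nabla\omega)_{\rm M}\|^2=\frac23(\lambda-6).
\label{splitw}
\end{equation}
Set $v_\mu=-u^1_\mu\omega$ and $\Phi=\varphi(\nabla\omega)_{\rm A}$. Then
$\Alt f=0$ and
$\|\Con f\|^2=2\|\nabla^i\Phi_i\|^2=\frac23(\lambda+6)\|\Phi\|^2$.
Equation~(\ref{weitz}) gives $\|f\|^2=\frac23(\lambda-3)\|\Phi\|^2$. We
obtain Eq.~(\ref{St}) with
\begin{equation}
\kappa_1=2\zeta_7,\qquad w_0=\frac{\zeta_6(\lambda+6)}3,\qquad
w_1=\frac{2\zeta_3(\lambda-6)}3,\qquad \cU_0=\frac{\lambda+6}3\,w_1 .
\end{equation}
There is one vector for each $l\ge1$ and one scalar for each $l\ge2$, with
\begin{equation}
\zeta_7\,m^2_{\rm vector}=\zeta_6\,m^2_{\rm scalar}
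=\frac{\zeta_6(\lambda+6)+2\zeta_3(\lambda-6)}3 .
\label{m111}
\end{equation}
In both families $\cU_0$ vanishes at $l=1$, where $\Phi$ is pure gauge.
This is a check on Eq.~(\ref{U}).

\subsection{The cases $(l,1,1)'$ and $(l,2,1)$}

Only $\Phi$ contains these representations, and $\nabla^i\Phi_i=0$ and
$\Con f=0$ in both cases.

For $(l,1,1)'$, Eq.~(\ref{weitz}) gives $\|f\|^2=\lambda\|\Phi\|^2$. Since
$\Alt f=d\,\Alt\Phi$, we also have $\|\Alt f\|^2=3(\lambda+6)\|\Phi\|^2$.
Thus $\cU=\frac a4(\lambda-2+4b\lambda)\|\Phi\|^2$, and
\begin{equation}
m^2=4+\frac{\zeta_4}{\zeta_6}(\lambda-6),\qquad l\ge1 .
\label{m111p}
\end{equation}

For $(l,2,1)$ we have $\|f\|^2=(\lambda+3)\|\Phi\|^2$ and $\Alt f=0$, so
\begin{equation}
m^2=\frac{\zeta_1(\lambda+3)+S}{\zeta_3},\qquad l\ge2 .
\label{m210}
\end{equation}
This exhausts the table in Sec.~\ref{sec:harm}.

\section{Stability of the Compactification}
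\label{sec:stab}

All kinetic terms found above are positive. The massive gravitons have
$m^2\ge6$, while $2H^2<10/3$. The vector mass matrices are positive
definite, apart from the SO(7) gauge bosons. The squared masses
(\ref{m110}), (\ref{m111}), (\ref{m111p}) and (\ref{m210}) are positive,
and so is (\ref{m100}) when $m_0^2\ge0$.

If $m_0^2<0$, then $H^2>0$ and the radion is unstable. To prove
Eq.~(\ref{main}) it remains to examine Eqs.~(\ref{m000}) and (\ref{m200})
for $m_0^2\ge0$ and $\lambda\ge14$. Each is the characteristic equation of a
real symmetric $2\times2$ matrix. Both roots exceed a trial value of $m^2$
if, at that value, the two brackets are positive and their product exceeds
the right-hand side.

For Eq.~(\ref{m200}), take the trial value $m^2=-\beta$ with
$\lambda+\beta>0$. Since $S\le3\zeta_3$, the second bracket is at least
$(S/3\zeta_3)(\lambda+\beta+6)$. It is therefore sufficient that
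\begin{equation}
(\lambda+\beta)(\lambda+\beta+6)>4S(\lambda-2\beta).
\label{suff}
\end{equation}

\subsection{The case $H^2\ge0$}

Here $S\le T\le1$, $T>4/7$ and $0\le m_0^2<15/2$. We show that
\begin{equation}
m^2>\frac52\qquad\text{for every massive field other than the radion.}
\label{gap}
\end{equation}
With $\beta=-5/2$, Eq.~(\ref{suff}) follows from
$(\lambda-\frac52)(\lambda+\frac72)>4(\lambda+5)$, which is true for
$\lambda\ge14$.

For Eq.~(\ref{m000}), write $\mu=m_0^2$, so that $T=(4+2\mu/5)/(4+z)$. Using
$z(5-z)\le4+z$ and $1\le z<3$, we find
\begin{equation}
2(5-z)(1-T)=\frac{2(5-z)(z-2\mu/5)}{4+z}\le2-\frac{8\mu}{35},\qquad
\frac32Tz^2\le\frac{27}{35}(10+\mu).
\end{equation}
At $m^2=5/2$ both brackets are positive. The left-hand side minus the
right-hand side, divided by $\lambda$, is at least
\begin{equation}
\left(\lambda-\frac52+\mu\right)
\left(1-\frac{9/2-8\mu/35}{\lambda}\right)-\frac{27}{35}(10+\mu).
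\end{equation}
This expression increases with $\lambda$. At $\lambda=14$ it equals
$\frac1{14}\left(\frac54+\frac{93}{70}\mu+\frac8{35}\mu^2\right)>0$.

The remaining fields are bounded directly. For the $(l,1,0)$ vectors with
$l\ge2$, we drop the non-negative contribution of $w_0$ in Eq.~(\ref{Stm})
and get $m^2\ge\min_r(2w_r/\kappa_r)\ge96/35$. The massive $(1,1,0)$ vector
has $m^2>40/7$, and the $(l,1,1)$ vectors have $m^2\ge24/7$. The scalar
masses (\ref{m100}), (\ref{m110}), (\ref{m111}), (\ref{m111p}) and
(\ref{m210}) are at least $8$, $18/5$, $20/3$, $4$ and $17/3$, respectively.
This proves Eq.~(\ref{gap}).

The stable de Sitter and Minkowski solutions thus fill exactly the region
\begin{equation}
\frac{16}{5+126b}\le a\le\frac4{1+18b},\qquad b\ge0 .
\label{region}
\end{equation}
In this region $9H^2/4<45/28<5/2$. For $H>0$, the Fourier modes of every
scalar other than the radion therefore oscillate at late times with
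amplitude proportional to $e^{-3Ht/2}$.

\subsection{The case $H^2<0$}

Now $T>1$, and $m_0^2=\frac52z+(10+\frac52z)(T-1)$. At $m^2=0$ the product
of the brackets in Eq.~(\ref{m000}) is at least
\begin{equation}
\lambda\left[\lambda+\tfrac52z+\left(20+\tfrac12z\right)(T-1)\right]
>14T\lambda>\tfrac32Tz^2\lambda .
\end{equation}
Both roots are therefore positive.

For Eq.~(\ref{m200}) we take $\beta=-9H^2/4=\frac{15}4(T-1)>0$. The
left-hand side of Eq.~(\ref{suff}) exceeds $\lambda(\lambda+6+2\beta)$. The
right-hand side is less than $4T\lambda=\lambda(4+16\beta/15)$. Both roots
lie strictly above the Breitenlohner-Freedman bound.

This completes the proof of Eq.~(\ref{main}). In particular, the
${\rm AdS}_4\times S^6$ solutions of \cite{KN2} are linearly stable.

\subsection{Comparison with a frozen metric}

If the metric is held fixed, stability is decided by the sign of
$\cU(\Phi)$. Section~\ref{sec:spec} shows that $\cU$ is positive, modulo
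gauge transformations, outside the family $(l,0,0)$. Within that family,
Eq.~(\ref{U000}) is positive for $l\ge2$ because $S\le T$. For $l=1$ it is
$\cU=15a(18b-1)\varphi^2$. Hence the gauge sector alone has a tachyon if and
only if
\begin{equation}
b<\frac1{18},\qquad\text{that is,}\qquad L>2^{1/4}L_c .
\end{equation}
The unstable directions are the seven conformal deformations used in
\cite{BL}.

These deformations change the energy density at first order, so they source
$h_{\mu\nu}$ in Eq.~(\ref{L000}). When gravity is included, their mass is
given by Eq.~(\ref{m100}) and satisfies $m^2\ge m_0^2+8$. The tachyon is
thus absent from every solution with a stable radion.

\section{Larger Gauge Groups}
\label{sec:groups}

It was observed in \cite{KNSYZ} that the solutions can be embedded in
SU($N$), and the extension to larger orthogonal groups was raised there. A
larger group has more fluctuations, so stability must be checked again.

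\subsection{SU($N$)}

We replace $\frac18{\rm Tr}$ in the gauge terms of Eq.~(\ref{action0}) by
$\frac14{\rm tr}$ in the fundamental representation. For $N=4$ this is the
SO(6) model. With $\cF=\bm qF$ and $|X|^2={\rm tr}\,X^\dagger X$, we have
\begin{equation}
W=\frac a4\left(|\cF|^2+b|\cF\wedge\cF|^2\right),\qquad
K(X)=\frac a4\left(|X|^2+b|\bar\cF\wedge X+X\wedge\bar\cF|^2\right).
\end{equation}
The background is $\bar\cF_{ij}=\gamma_{ij}/2$, acting on chiral spinors in
the upper $4\times4$ block. Appendix~\ref{app:pot} shows that
\begin{equation}
\cU(\Phi)=\int\left[K(f)+2S\ip{\bar\cF}{\Phi\wedge\Phi}\right].
\label{USU}
\end{equation}

For $N>4$ the new fields lie in the centralizer
${\rm u}(1)\oplus{\rm su}(N-4)$ and in the off-diagonal blocks. Invariance
under the centralizer separates all of them from the fields of
Sec.~\ref{sec:spec}, except possibly the u(1) field. Now combine the
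antipodal map with complex conjugation. Each operation exchanges the two
chiral spinor bundles, so the combination preserves the background. It acts
on the old fields as on ordinary tensors, and on the u(1) field with an
extra minus sign. The u(1) field contains only $(l,0,0)$ and $(l,1,0)$, with
parity opposite to that of the old fields, so it also decouples.

The Lagrangian of the new fields is thus
\begin{equation}
\cL=-\int\left[\tfrac12K(v_{\mu\nu})+K(\partial_\mu\Phi-\nabla v_\mu)\right]
-\cU(\Phi).
\end{equation}
Choose the gauge in which $\Phi$ is orthogonal to all gradients with respect
to $\int K$. Vectors and scalars then separate. Since $K$ is positive
definite, the kinetic terms are positive and the vectors have $m^2\ge0$. It
remains to show that $\cU\ge0$.

For $\Phi$ in the centralizer, $\ip{\bar\cF}{\Phi\wedge\Phi}=0$, so
$\cU\ge0$. An off-diagonal $\Phi$ consists of $N-4$ vector-spinors $\eta_i$.
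The upper block of $(\Phi\wedge\Phi)_{ij}$ is
$-\eta_i\eta_j^\dagger+\eta_j\eta_i^\dagger$, and hence
\begin{equation}
2\ip{\bar\cF}{\Phi\wedge\Phi}=\eta_j^\dagger\gamma_{ij}\eta_i
=|\eta|^2-|\gamma^i\eta_i|^2 .
\end{equation}
The form $\cU$ is invariant under $\eta_i\to\eta_i+\nabla_i\epsilon$. The
Dirac operator on $S^6$ is invertible by the Lichnerowicz formula, so we may
evaluate $\cU$ on a representative with $\gamma^i\eta_i=0$. Both terms in
Eq.~(\ref{USU}) are then non-negative. The criterion (\ref{main}) therefore
holds for SU($N$) with any $N\ge4$.

\subsection{SO($N$)}

Let the gauge indices in Eq.~(\ref{action}) run from $1$ to $N\ge7$.
Consider $\Phi^{A7}=\varphi(x)\,e^A$ for $A\le6$. This is the only SO(7)
singlet which is odd under reflection of the seventh gauge axis and even
under reflection of the higher axes. It therefore decouples. The curvature
is
\begin{equation}
\Omega^{AB}=(1-\varphi^2)\,e^A\wedge e^B,\qquad
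\Omega^{A7}=d\varphi\wedge e^A .
\end{equation}
To first order $P^{ABC7}=3\,d\varphi\wedge e^A\wedge e^B\wedge e^C$, and
there are 20 such components. We obtain
\begin{equation}
\cL\propto-6\zeta_{30}(\partial\varphi)^2+30T\varphi^2,\qquad
m^2=-\frac{5(1+18b)}{1+30b}<0 .
\end{equation}
With this standard embedding, every de Sitter or Minkowski solution is
unstable, including those at the Bogomol'nyi radius.

\section{Conclusion and Discussion}
\label{sec:concl}

We have obtained all Kaluza-Klein masses of the $S^6$ compactification with
the Tchrakian term. The end points of the dynamical compactification of
\cite{KNSYZ} are linearly stable against all fluctuations of the metric and
the gauge field. This holds throughout the region (\ref{region}), with no
condition on $L/L_c$. In the SO(6) model, the only fields with
$m^2L^2\le5/2$ are the graviton, the SO(7) gauge bosons and possibly the
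radion. The radion is massless on the lower boundary of the region.

An analysis on a frozen metric, such as that of \cite{CKN}, differs from the
full one in two ways. It does not contain the massless SO(7) vectors. When
extended to $L>2^{1/4}L_c$, it also predicts a tachyon which the coupled
system does not have.

Our results concern linear fluctuations about the solutions with static
extra dimensions. They do not establish nonlinear stability, and they do not
address tunneling toward large radius. The growth of fluctuations during
large oscillations of the radius, and compactification on
$\mathbb C{\bf P}^3$, remain to be studied.

\appendix

\section{Notation and Double Forms}
\label{app:not}

A double form of type $(k,n)$ is a $k$-form with $n$ antisymmetric gauge
indices \cite{Kul}. The product, written by juxtaposition, is the wedge
product in both sets of indices. Thus $P=\Omega^2/2$. We reserve
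$\Phi\wedge\Phi$ for the matrix product. The form $\g$ has components
$\delta_i^A$. The contraction $\Con$ is the adjoint of multiplication by
$\g$, and on type $(k,n)$ it satisfies
\begin{equation}
\Con(\g X)=\g\,\Con X+(6-k-n)X .
\label{sl2}
\end{equation}
For $X$ of type $(k,2)$, put $d=4-k$. Equation~(\ref{sl2}) gives
$|\g X|^2=d|X|^2+|\Con X|^2$ and
$|\g^2X|^2=(d-2)|\g X|^2+|\g\,\Con X+d\,X|^2$. Expanding the last square in
the same way, we find
\begin{equation}
|\Ob X|^2=\tfrac12d(d-1)|X|^2+d\,|\Con X|^2+\tfrac14|\Con^2X|^2 .
\label{norm}
\end{equation}

We define $\Alt X=\sum_{A<B}e^A\wedge e^B\wedge X^{AB}$. For $k=0$ we have
$|\Alt X|^2=|X|^2$. For $k=1$ we have $|\Alt X|^2=3|X_{\rm A}|^2$ and
$|\Con X|^2=5|X_{\rm V}|^2$. For $k=2$ we have $\Con^2X=2\ip{\Ob}{X}$. These
relations and Eq.~(\ref{norm}) give Eq.~(\ref{K}).

Now polarize Eq.~(\ref{norm}) for $k=2$. Use $|\Ob|^2=15$, $\Con\Ob=5\g$,
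and $\Con(\g s)=4s$ for traceless $s$. With $\bar P=\Ob^2/2$, the result is
\begin{equation}
\ip{\bar P}{\Ob X}=18\ip{\Ob}{X},\qquad
\ip{\Ob\,\g s}{\Ob X}=9\ip{s}{\Con X}.
\label{pol}
\end{equation}

\section{Second Variation of the Potential}
\label{app:pot}

\subsection{Gauge field}

Put $\Xi=\Phi\wedge\Phi$. To second order
$P=\bar P+\Ob(f+\Xi)+f^2/2$. By Eq.~(\ref{pol}), the second-order part of
$U(0,\Phi)$ is
\begin{equation}
K(f)+\frac a4\left[(2+36b)\ip{\Ob}{\Xi}+b\ip{\bar P}{f^2}\right].
\end{equation}
The integral of $\Omega^3$ is proportional to the Euler number of the bundle
and does not depend on the connection. Hence
$\int(\Ob f^2+\Ob^2\Xi)=0$. The Hodge dual of $\g^k/k!$ in both sets of
indices is $\g^{6-k}/(6-k)!$, and $\bar P=3\g^4/4!$. The identity therefore
reads
\begin{equation}
\int\ip{\bar P}{f^2}=-18\int\ip{\Ob}{\Xi}.
\end{equation}
This gives $\cU=\int[K(f)+SQ]$, where
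\begin{equation}
Q=2\ip{\Ob}{\Xi}=\Phi_j^{iB}\Phi_i^{jB}-\Phi_i^{iB}\Phi_j^{jB}.
\end{equation}
The first term is $|\Phi|^2$ when the cyclic sum of $\Phi$ vanishes, and
$-2|\Phi|^2$ when $\Phi$ is totally antisymmetric. The second term is
$-5|\Phi_{\rm V}|^2$. This proves Eq.~(\ref{U}).

For SU($N$), the Hodge dual of $\bar\cF\wedge\bar\cF$ is a constant multiple
of $\bar\cF$, and $|\bar\cF\wedge\bar\cF|^2=9|\bar\cF|^2$. Hence
\begin{equation}
\ip{\bar\cF\wedge\bar\cF}{\bar\cF\wedge\Xi+\Xi\wedge\bar\cF}
=18\ip{\bar\cF}{\Xi}.
\end{equation}
The invariance of $\int{\rm tr}\,\cF\wedge\cF\wedge\cF$ gives
$\int\ip{\bar\cF\wedge\bar\cF}{f\wedge f}=-9\int\ip{\bar\cF}{\Xi}$.
Equation~(\ref{USU}) follows in the same way.

To obtain Eq.~(\ref{weitz}), start from
$|f|^2=|\nabla\Phi|^2-\frac12\nabla_i\Phi_j^{AB}\nabla_j\Phi_i^{AB}$ and
integrate by parts. On the unit sphere
$[\nabla_i,\nabla_j]V^A=\delta_i^AV_j-\delta_j^AV_i$, so the commutator term
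is
\begin{equation}
\tfrac12\Phi_j^{AB}[\nabla_i,\nabla_j]\Phi_i^{AB}=5|\Phi|^2+Q .
\end{equation}

For $\Phi=\g V$ we have $f=-\g\nabla V$ and $\Alt f=0$. With
$\theta=\nabla^iV_i$, Eq.~(\ref{sl2}) gives
\begin{equation}
|f|^2=4|\nabla V|^2+\theta^2,\qquad \Con f=-4\nabla V-\theta\g,\qquad
\ip{\Ob}{f}=-5\theta .
\label{fV}
\end{equation}
Thus $K(f)=4S|\nabla V|^2+\zeta_{54}\theta^2$. Since $\zeta_{54}=5T-4S$,
this proves Eq.~(\ref{UV}).

\subsection{Metric and cross terms}

In the metric $\exp(2s)$, the squared norm of a form is
$\ip{X}{e^{-2\hat s}X}$, where $\hat s$ is the action of $s$ on the form
indices as a derivation.

Let $s$ be transverse and traceless. Then $\hat s\Ob=\g s$ and
$\hat s\bar P=\Ob\,\g s$. By Eq.~(\ref{pol}), the second-order terms of $U$
which contain $s$ are $8S|s|^2-4S\ip{s}{\Con f}$. The second-order part of
$-\int R(\hat g)$ is $\int\ip{s}{(-\nabla^2+2)s}$, by the standard second
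variation formula \cite{Besse}. Hence
\begin{equation}
\int\cV_2=(\lambda+8S)\|s\|^2-4S\int\ip{s}{\Con f}+\cU(\Phi).
\label{VTT}
\end{equation}

For $s=\rho\,\g$ we have instead
\begin{align}
e^\tau R(\hat g)&=e^{4\rho}\left(30-10\nabla^2\rho-20|\nabla\rho|^2\right),
\nonumber\\
e^\tau U&=\frac{15a}4\left(e^{2\rho}+9be^{-2\rho}\right)
+\frac a2\left(e^{2\rho}+18be^{-2\rho}\right)\ip{\Ob}{f}+O(\Phi^2).
\end{align}
Set $\rho=\sigma Y$ and $\Phi=\varphi\,\g\,dY$. Then
$\ip{\Ob}{f}=5\lambda\varphi Y$ by Eq.~(\ref{fV}). Using Eq.~(\ref{bg}), we
obtain
\begin{align}
\cV_1&=12H^2\tau+10\lambda(T\varphi-\sigma)Y,\nonumber\\
\int\cV_2&=(36c+30S-240-20\lambda)\sigma^2
+20\lambda(4S-3T)\sigma\varphi+\cU(\Phi).
\label{V000}
\end{align}
The same equation gives $36c+30S-240=24m_0^2+432H^2$.

\section{Decoupling of the Gravitons}
\label{app:dec}

The linearized scalar curvature satisfies
\begin{equation}
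\delta R(h)=\nabla^\mu\nabla^\nu h_{\mu\nu}-\Box h-3H^2h,\qquad
\delta R(\chi\bar g)=-3\Box\chi-12H^2\chi .
\end{equation}
Both $\delta R$ and $\int\cL_{\rm EH}$ are invariant under
$h_{\mu\nu}\to h_{\mu\nu}+\nabla_\mu\nabla_\nu\chi$. The cross term in
$\cL_{\rm EH}(h'+\chi\bar g)$ is $\chi\,\delta R(h')$.

For $l=0$, the shift $h_{\mu\nu}=h'_{\mu\nu}-6\sigma\bar g_{\mu\nu}$ turns
Eq.~(\ref{L000}) into
$\cL_{\rm EH}(h')-24[(\partial\sigma)^2+m_0^2\sigma^2]$. This agrees with
the homogeneous analysis of \cite{KNSYZ}.

For $l\ge1$ we have $\lambda>2H^2$. Define
\begin{equation}
\Theta=4\sigma+5T\varphi,\qquad
\psi=\frac{2\lambda\,\Theta}{3(\lambda-2H^2)},
\label{psi}
\end{equation}
and write
\begin{equation}
h_{\mu\nu}=h'_{\mu\nu}+h^0_{\mu\nu},\qquad
h^0_{\mu\nu}=(\psi-6\sigma)\bar g_{\mu\nu}
+\frac2\lambda\nabla_\mu\nabla_\nu\psi .
\end{equation}
In Eq.~(\ref{L000}) the terms proportional to $\delta R(h')$ cancel. The
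remaining term linear in $h'$ is
$[\frac32(\lambda-2H^2)\psi-\lambda\Theta]\,h'$, which vanishes by
Eq.~(\ref{psi}). Since $h^0$ is a stationary point, its contribution is one
half of the source terms evaluated on it:
\begin{align}
3\sigma\,\delta R(h^0)-\tfrac52\lambda(T\varphi-\sigma)h^0
\simeq{}&-54(\partial\sigma)^2+\partial\Theta\cdot\partial\psi\nonumber\\
&+24\lambda\Theta\sigma-108(\lambda-2H^2)\sigma^2-2\lambda\Theta\psi .
\end{align}
The Lagrangian becomes $\cL=\cL_{\rm FP}(h')-\mathcal K-\mathcal W$, with
\begin{align}
\mathcal K&=24(\partial\sigma)^2+5T\lambda(\partial\varphi)^2
-\partial\Theta\cdot\partial\psi,\nonumber\\
\mathcal W&=(24m_0^2-8\lambda)\sigma^2+(80S-180T)\lambda\sigma\varphi
+5\lambda(T\lambda-8S)\varphi^2+2\lambda\Theta\psi .
\end{align}

The matrix of $\mathcal K$ is a positive matrix minus a matrix of rank one.
Using $3H^2=5(1-T)$, its determinant is
\begin{equation}
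120T\lambda\cdot\frac{5(\lambda-6)}{9(\lambda-2H^2)} .
\end{equation}
It is therefore positive definite for $l\ge2$. In this case
$\chi_1=6\sigma-\psi$ and $\chi_2=\lambda\varphi-\psi$ are independent
variables, since $(4\chi_1,5T\chi_2)$ is the image of $(\sigma,\varphi)$
under this matrix. The field equations are
\begin{align}
4\,\Box\chi_1&=(24m_0^2-8\lambda)\sigma+(40S-90T)\lambda\varphi
+8\lambda\psi,\nonumber\\
5T\,\Box\chi_2&=(40S-90T)\lambda\sigma+5\lambda(T\lambda-8S)\varphi
+10T\lambda\psi .
\end{align}
Equation~(\ref{psi}) is equivalent to
$(\lambda-6)\psi=\frac45\lambda\chi_1+6T\chi_2$. Substitute
$\sigma=(\chi_1+\psi)/6$ and $\varphi=(\chi_2+\psi)/\lambda$. The terms in
$\psi$ on the two right-hand sides are $\frac{20}3(\lambda-6)\psi$ and
$\frac{20}3S(\lambda-6)\psi$. Eliminating them, we find
\begin{equation}
\Box\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}
=\begin{pmatrix}\lambda+m_0^2&-\frac52Tz\\[2pt]
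-\frac35\lambda z&\ \lambda-2(5-z)(1-T)\end{pmatrix}
\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}.
\end{equation}
The characteristic equation of this matrix is Eq.~(\ref{m000}).

For $l=1$ we have $\lambda=6$ and $\psi=6\Theta/(4+5T)$. Both $\mathcal K$
and $\mathcal W$ then depend only on $\sigma-\varphi$. This is required by
the residual conformal diffeomorphisms of $S^6$, which shift $\sigma$ and
$\varphi$ equally, and it checks the mixing terms. Setting $\varphi=0$ gives
\begin{equation}
\mathcal K+\mathcal W=\frac{120T}{4+5T}
\left[(\partial\sigma)^2+(m_0^2+6+2z)\sigma^2\right],
\end{equation}
which proves Eq.~(\ref{m100}).

\end{document}
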